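\documentclass[11pt, letterpaper]{article}
\usepackage{amsthm,amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\step}{\operatorname{step}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\PPAD}{\textsf{PPAD}}

\title{Nash Equilibria on Caterpillar Networks:\\ Two Actions Are Easy, Three Are Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study exact Nash equilibria of polymatrix games on a {\em caterpillar}, a path with leaves attached. Deligkas, Fearnley and Savani proved that finding one is \PPAD-hard with twenty actions per player, and with four hundred actions if the graph is a path. We determine the number of actions at which caterpillars become hard. We show that (i) with two actions an exact equilibrium can be found in polynomial time, (ii) with three actions the problem is \PPAD-complete, even at maximum degree three, and (iii) with four actions it is \PPAD-complete on paths. All three results come from reading the equilibrium conditions along a path as upward and downward recurrences, a method that Ghosh, Kale, Lang and Moseley used for bargaining on trees.
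\end{abstract}

\section{Introduction}

Firms in a supply chain, or intermediaries between a seller and its buyers, each deal with a few neighbors in a sparse network. A standard model for such interactions is the {\em polymatrix game}. Each player chooses one action, plays it in a two-player game against every neighbor, and collects the sum of the payoffs. On general graphs, finding a Nash equilibrium is \PPAD-complete even with two actions per player~\cite{DFHM}. Whether the problem becomes tractable on a tree has been studied since Kearns, Littman and Singh introduced graphical games~\cite{KLS}.

The answer depends on the number of actions. Elkind, Goldberg and Goldberg~\cite{EGG} found a polynomial-time algorithm for two actions on a path. Deligkas, Fearnley and Savani~\cite{DFS} proved \PPAD-hardness for twenty actions on a caterpillar, and for four hundred actions on a path. These are the best bounds we know of, and the bound of twenty is also the best for \PPAD-hardness on arbitrary trees. They leave the boundary between tractability and hardness anywhere from 2 to 20 actions on caterpillars, and from 3 to 400 on paths. In this paper we locate the first boundary exactly, and the second to within one action.

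\paragraph{Overview of Contributions and Technical Results.}
We prove the following about exact Nash equilibria of polymatrix games.
\begin{enumerate}
\itemsep-2pt
\item {\em Two actions:} On caterpillars of any degree, an equilibrium can be computed in polynomial time (Theorem~\ref{thm:two}).
\item {\em Three actions:} On caterpillars of maximum degree three, the problem is \PPAD-complete (Theorem~\ref{thm:three}). In particular, it is \PPAD-complete on trees.
\item {\em Four actions:} On paths, the problem is \PPAD-complete (Theorem~\ref{thm:four}).
\end{enumerate}
The first two results classify caterpillars completely. We do not settle three actions on paths, or two actions on arbitrary trees.

\paragraph{Techniques.}
We start from the method of Ghosh, Kale, Lang and Moseley~\cite{GKLM} for bargaining on a tree. They collapse the side branches onto a path and rewrite the condition on each edge as an {\em upward} and a {\em downward} equation. The upward equations express all unknowns in terms of the first, which they then find by binary search.

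In a polymatrix game, the indifference of a player on the path is such an equation: it determines one neighbor's strategy from the other's. With two actions there is again a single unknown to search for. The monotonicity used in~\cite{GKLM} fails here, but a sign change suffices, and we can track one exactly (Section~\ref{sec:two}).

With three actions there are two upward sequences and two downward ones, and we use them as registers (Section~\ref{sec:reduction}). The upward equations carry a point of the plane along the path and evaluate a Boolean circuit on its digits. The downward equations bring back a displacement of that point. The difficulty is that reading digits fails on a grid of lines. The usual remedy is to average over several nearby points, but here one failure destroys the only copy of the point. We instead arrange that a failed computation returns almost zero. We then place the point in the {\em middle} of the path and run one computation towards each end, on two shifted grids. Both fail only near the crossings of the grids, where a constant displacement rules out an equilibrium (Section~\ref{sec:three}). A fourth action makes the computation exactly reversible and removes the need for leaves (Section~\ref{sec:four}).

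\paragraph{Related work.}
The closest work is~\cite{DFS}, which builds on Mehta's two-dimensional fixed point circuits~\cite{Mehta}. It introduced the plan of embedding a constant-width computation in a caterpillar, with each player simulating one level of a circuit. We follow that plan with a different computation and a different embedding. Describing a subtree by a curve of best responses goes back to~\cite{KLS,LKS,EGG}. As shown in~\cite{EGG}, writing out these curves can take exponential time on bounded-degree trees. Our algorithm keeps only one segment of the curve, in the manner of Megiddo's parametric search~\cite{Megiddo}. Approximation is easier: for trees with a constant number of actions there is an FPTAS~\cite{OI} (see also~\cite{BLP}). Our hardness results accordingly use exponentially fine precision.

We also borrow several standard tools. Storing two stacks in a point of the plane is due to Moore~\cite{Moore}, and undoing a computation to reuse its space to Bennett~\cite{Bennett}. Averaging over samples comes from~\cite{DGP,CDT}. Lemma~\ref{lem:exchange} is a form of the classical interchangeability of zero-sum equilibria, and the identity for diagonal matrices in Section~\ref{sec:three} is Whitehead's.

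\section{Model}
\label{sec:model}

A polymatrix game has a player at each vertex of a graph and two rational payoff matrices on each edge, given in binary. It has a rational Nash equilibrium of polynomial size, and finding one is in \PPAD~\cite{EY}. A {\em caterpillar} is a tree consisting of a path, the {\em spine}, and leaves adjacent to the spine. By ``$k$ actions'' we mean at most $k$ actions per player.

We describe games geometrically. Assign a point $v\in\mathbb Q^d$ to each action of a player, so that a mixed strategy determines a point in the convex hull. Give the player an {\em incentive} $D\in\mathbb R^d$, an affine function of her neighbors' points, and let action $v$ pay $\langle D,v\rangle$. These are polymatrix payoffs, and the player is best responding exactly when her point maximizes $\langle D,\cdot\rangle$ over her polytope. Thus an interval takes two actions, a triangle three, and a square or a tetrahedron four.

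We write $t^+=\max(t,0)$. The set $\step(t)$ is $\{0\}$ for $t<0$, $[0,1]$ for $t=0$, and $\{1\}$ for $t>0$. A player in $[0,1]$ with incentive $t$ plays in $\step(t)$.

Our reductions start from the following problem, in the form stated in~\cite{DFS}.

\begin{theorem}[Chen and Deng~\cite{CD}]\label{thm:brouwer}
Let $N\ge4$ be a power of two, and let a Boolean circuit compute a coloring $C:\{0,\dots,N-1\}^2\to\{1,2,3\}$ such that
\[
C(0,j)=1\ \text{ for all } j,\qquad C(i,0)=2\ \text{ for } i>0,\qquad C(N-1,j)=C(i,N-1)=3\ \text{ for } i,j>0.
\]
It is \PPAD-complete to find a {\em trichromatic} unit square, one whose corners have all three colors.
\end{theorem}

We associate with the three colors the vectors $c_1=(1,0)$, $c_2=(0,1)$ and $c_3=(-1,-1)$.

\section{Computability with Two Actions}
\label{sec:two}

The lemmas of this section are proved in Appendix~\ref{app:two}. Number the spine $1,\dots,n$, and let $x_i\in[0,1]$ be the strategy of player $i$. Her incentive is the sum of a constant, terms from her leaves, and
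\[
z_i=a_ix_{i-1}+b_ix_{i+1}.
\]
If $b_i=0$, the players up to $i$ and their leaves do not depend on the rest. We cut the spine at all such places and solve the blocks in order. So we may assume that $b_i\ne0$ for $i<n$, and that $x_0\in[0,1]$ is known. We set $b_n=1$ and add a fictitious unknown $x_{n+1}$, which must equal $0$.

We first collapse the leaves onto the spine.

\begin{lemma}\label{lem:stair}
For each $i$ we can compute in polynomial time a polygonal curve $\Gamma_i\subset[0,1]\times\mathbb R$, with horizontal and vertical pieces, such that:
\begin{enumerate}
\itemsep-2pt
\item $\Gamma_i$ begins with a ray from $(0,-\infty)$, ends with a ray to $(1,+\infty)$, and has nondecreasing first coordinate.
\item If $(x_i,z_i)\in\Gamma_i$, we can compute strategies for the leaves of $i$ at which they and $i$ all best respond.
\end{enumerate}
\end{lemma}

For $x\in[0,1]$, let $\zeta_i(x)$ be the height of the leftmost horizontal piece of $\Gamma_i$ over $x$. A {\em $k$-prefix} is a vector $(x_1,\dots,x_k)$ with $(x_i,z_i)\in\Gamma_i$ for all $i<k$. Its last entry may be any real number. If $k\le n$ and $x_k\in[0,1]$, the upward equation
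\begin{equation}\label{eq:up2}
x_{k+1}=\frac{\zeta_k(x_k)-a_kx_{k-1}}{b_k}
\end{equation}
extends it to a $(k+1)$-prefix.

Put $s_k=\prod_{j=k}^n\sgn b_j$. The {\em sign} of an $(n+1)$-prefix is $\sgn x_{n+1}$. For $k\le n$, the sign of a $k$-prefix is $s_k$ if $x_k>1$, is $-s_k$ if $x_k<0$, and otherwise is the sign of its extension by~(\ref{eq:up2}). A {\em bracket} of level $k$ is a line segment of $k$-prefixes, possibly a single point, whose endpoints have signs with product at most $0$. The interval $[-1,2]$ is a bracket of level $1$.

\begin{lemma}\label{lem:bracket}
Starting from $[-1,2]$, we can compute brackets of levels $2,\dots,n+1$ in polynomial time.
\end{lemma}

\begin{theorem}\label{thm:two}
An exact Nash equilibrium of a two-action polymatrix game on a caterpillar can be computed in polynomial time.
\end{theorem}
\begin{proof}
The bracket of level $n+1$ contains a point with $x_{n+1}=0$. At this point $(x_i,z_i)\in\Gamma_i$ for all $i\le n$, and Lemma~\ref{lem:stair} supplies the strategies of the leaves.
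\end{proof}

\section{Reduction to Path Equations}
\label{sec:reduction}

We now give three tools for the hardness proofs. The first two are games whose equilibria all satisfy prescribed upward and downward equations. The third shows what such equations can compute. Proofs are in Appendix~\ref{app:tools}.

\subsection{Ramp programs}

A {\em ramp program} on $\mathbb R^r$ starts with an input $q\in\mathbb R^r$ and with $\Delta=0\in\mathbb R^r$. Each instruction has a rational affine function $\ell$ and rational vectors $a,b$. It performs the simultaneous updates
\[
q\leftarrow q+a\,\ell(q)^+,\qquad \Delta\leftarrow\Delta+b\,\sigma\quad\text{for some }\sigma\in\step(\ell(q)).
\]
The output of a run is the final $\Delta$. Taking $\ell\equiv1$ adds constants.

\begin{lemma}\label{lem:ramp}
Given a ramp program on $\mathbb R^r$ and a player whose strategy determines the input affinely, we can attach to her, in polynomial time, a path of players with $r+2$ actions each. In every equilibrium, a fixed affine function of the strategy of her neighbor on this path equals the output of a run on her input.
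\end{lemma}

\subsection{A spine with two arms}

Let the spine be $-n,\dots,n$, with $n$ odd. Players $-1,0,1,2$ form the {\em center}. The players on either side of the center form an {\em arm}, and ``up'' means away from the center. Player $i$ has a coordinate $q_i$ and, if $|i|<n$, a second coordinate $d_i$. We set $d_i=0$ for $|i|\ge n$. The incentives of player $i$ are
\begin{equation}\label{eq:spine}
(-1)^i(q_{i+1}-q_{i-1}-f_i)\ \text{ on } d_i,\qquad (-1)^i(d_{i-1}-d_{i+1})+g_i\ \text{ on } q_i.
\end{equation}
A player in an arm may have one further neighbor. The numbers $f_i,g_i$ are affine functions of that neighbor's strategy, or constants. In the center, $f_i=0$.

\begin{lemma}\label{lem:spine}
Suppose we are given rationals $p_{\min}<p_{\max}$ and bounds on $|f_i|,|g_i|$ in the arms. From these data we can compute in polynomial time a triangle for each spine player (an interval at $\pm n$), and a two-action leaf defining $g_i$ for each central player. Every equilibrium that respects the bounds satisfies:
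\begin{enumerate}
\itemsep-2pt
\item {\em Upward equations:} $q_{i+1}-q_{i-1}=f_i$ for $|i|<n$.
\item {\em Downward equations:} For $i$ in an arm, $d_i=\pm\sum_j g_j$. The sum is over the players $j$ above $i$ of the opposite parity, and the sign depends only on $i$.
\item {\em Fixed point:} Let $\Delta_1$ and $\Delta_2$ be the sums of $g_i$ over the even and the odd players of both arms. Then $p=(q_0,q_1)$ lies in $[p_{\min},p_{\max}]^2$ and maximizes $\langle\Delta,\cdot\rangle$ over this square.
\end{enumerate}
\end{lemma}

Each arm is therefore a machine with four registers. A pair $(X,Y)$, carried by the even and odd $q_i$, starts at $p$ and travels up. A pair $S=(S_1,S_2)$, the partial sums of the even and odd $g_i$, starts at $0$ at the top and travels down. A leaf at an even player can read $X$ and $S_2$, and can add to $Y$ and $S_1$. A leaf at an odd player can read $Y$ and $S_1$, and can add to $X$ and $S_2$. We insert idle players, with $f_i=g_i=0$, whenever the parity requires it.

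\subsection{Circuits in two registers}

A {\em shear program} acts on $(X,Y)$. Each instruction adds an integer constant to a register, or has the form
\[
Y\leftarrow Y+c\,\sigma,\quad\sigma\in\step(X-\theta),\qquad c,\theta\in\mathbb Z,
\]
or has this form with $X$ and $Y$ exchanged. In an arm, each instruction takes one player and at most one two-action leaf.

A register {\em holds} a bit string if its integer part has that binary expansion, leading zeros included. It holds the empty string if its integer part is $0$. A {\em layout} of a Boolean circuit arranges its inputs and gate values into two strings, using each exactly once.

\begin{lemma}\label{lem:stack}
Let a circuit take two strings as input. We can construct in polynomial time a shear program that turns registers holding these strings into registers holding any prescribed layout, and one that turns any layout into any other. These programs are correct, and preserve both fractional parts, whenever neither register is an integer.

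In every run of any shear program, if some register is initially an integer, then after each instruction some register is an integer.
\end{lemma}

The last statement will let us detect failed computations.

\section{Hardness with Three Actions}
\label{sec:three}

\subsection{The displacement field}

Fix a coloring $C$ as in Theorem~\ref{thm:brouwer}, and take $p_{\min}=\frac18$ and $p_{\max}=N-\frac{11}8$. Let $\phi_1:\mathbb R\to[0,1]$ be $0$ up to $\frac38$, be $1$ from $\frac58$ on, and be linear in between. Let $\phi_0=1-\phi_1$. Write $p=(i,j)+(t_1,t_2)$ with integers $i,j$ and $t_1,t_2\in[0,1)$, and give
\begin{equation}\label{eq:weights}
\text{the corner }(i+e_1,\,j+e_2)\text{ the weight }\phi_{e_1}(t_1)\,\phi_{e_2}(t_2),\qquad e_1,e_2\in\{0,1\}.
\end{equation}
Let $\lambda_\kappa(p)$ be the total weight of color $\kappa$, and let $F(p)=\sum_\kappa\lambda_\kappa(p)c_\kappa$.

The weights do not change if we instead choose $i,j$ so that $t_1,t_2\in[-\frac14,\frac34)$. Indeed, a fractional part of at least $\frac34$ puts all the weight on the next integer under either convention. The two arms will use these two conventions.

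\subsection{The arms}

The downward registers need one operation, approximate multiplication by a function of an upward register. It is constructed in Appendix~\ref{app:mult}.

\begin{lemma}\label{lem:mult}
Let $\alpha:\mathbb R\to\mathbb R$ vanish outside a bounded interval and be continuous apart from finitely many jumps at integers. For all $R,\varepsilon>0$ there is a finite block of spine players with three-action leaves that changes only $S_1$. Whenever $|S_2|\le R$, it adds $AS_2+e$ to $S_1$, where
\[
|e|\le\varepsilon,\qquad |A|\le\sup|\alpha|+\varepsilon,\qquad\text{and }\ |A-\alpha(X)|\le\varepsilon\ \text{ if $\alpha$ is continuous at $X$}.
\]
The same holds with $(X,S_1,S_2)$ replaced by $(Y,S_2,S_1)$.
\end{lemma}

We use this lemma only with functions and parameters that are independent of $C$ and $N$. The blocks thus have constant size and can be built into the reduction.

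\begin{lemma}\label{lem:arm}
For $s\in\{0,\frac14\}$ we can construct in polynomial time an arm, with three actions per player, whose attachments are leaves and one path at its top. In every equilibrium the following holds. Let $p'=p+(s,s)$, and suppose that the unit square with lower left corner $\lfloor p'\rfloor$ is not trichromatic. Then at the bottom of the arm
\[
\|S-mF(p)\|_\infty\le\tfrac18\qquad\text{for some } m\in[0,3].
\]
Moreover, $m=3$ if both coordinates of $p'$ are at distance at least $\frac1{16}$ from the integers.
\end{lemma}

\begin{proof}
Let $\xi,\eta$ be the fractional parts of $p'$, and let $\chi\in\{0,\dots,255\}$ encode the four colors of the square. By~(\ref{eq:weights}) with $(t_1,t_2)=(\xi-s,\eta-s)$, the vector $F(p)$ is a fixed function of $(\xi,\eta,\chi)$.

\smallskip\noindent{\em Factoring the field.}
Write
\[
U(\alpha)=\begin{pmatrix}1&\alpha\\0&1\end{pmatrix},\qquad L(\beta)=\begin{pmatrix}1&0\\\beta&1\end{pmatrix}.
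\]
Call a matrix function {\em admissible} if it is a finite product of factors $U(\alpha(\xi,\chi))$ and $L(\beta(\eta,\chi))$, with $\alpha$ and $\beta$ continuous in $\xi,\eta\in[0,1]$. We claim that some admissible $M$ sends $(1,0)$ to $F(p)$ whenever $\chi$ is not trichromatic.

The matrices $U(\pm1)$ and $L(\pm1)$ generate $SL_2(\mathbb Z)$, so every $SL_2(\mathbb Z)$-valued function of $\chi$ is admissible. Let $J=U(1)L(-1)U(1)$. Since $JU(\alpha)J^{-1}=L(-\alpha)$, factors $L$ may also depend on $\xi$ in place of $\eta$. Hence, for $a=\sqrt{1+\phi_1(\xi-s)}$, the matrix
\[
H=\operatorname{diag}(a,1/a)=U(a)\,L(-1/a)\,U(a)\,J^{-1}
\]
and its inverse are admissible.

If $\chi$ is not trichromatic, its colors lie in $\{\kappa,\kappa+1\}$ for some $\kappa$, with indices modulo $3$. By~(\ref{eq:weights}), the weight of color $\kappa+1$ has the form $h=\beta_0(\eta,\chi)+\phi_1(\xi-s)\,\beta_1(\eta,\chi)$. We have $H^{-1}L(\beta_1)H=L(a^2\beta_1)$, so
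\[
L(h)=L(\beta_0-\beta_1)\,H^{-1}L(\beta_1)H
\]
is admissible. The matrix $B$ with columns $c_\kappa$ and $c_{\kappa+1}-c_\kappa$ has determinant $1$. Now $M=B\,L(h)$ sends $(1,0)$ to $(1-h)c_\kappa+hc_{\kappa+1}=F(p)$, as claimed. For trichromatic $\chi$ let all factors be the identity. Write $M=M_1\cdots M_k$ as a product of its factors; $k$ is an absolute constant.

\smallskip\noindent{\em Construction.}
Let $\tau\in(0,1)$ be a small rational constant, chosen below. From the center upwards, the arm consists of the following parts.
\begin{enumerate}
\itemsep-2pt
\item Add $s$ to both registers. They now hold the two coordinates of $\lfloor p'\rfloor$. Run a shear program that evaluates a circuit for $\chi$.
\item For $j=1,\dots,k$ do the following. If $M_j=U(\alpha)$, change the layout so that $X$ holds exactly $\chi$. Then insert the block of Lemma~\ref{lem:mult}, with $\varepsilon=\tau$, for the function that equals $\alpha(X-\lfloor X\rfloor,\lfloor X\rfloor)$ on $[0,256)$ and $0$ elsewhere. If $M_j=L(\beta)$, do the same with $Y$.
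\item Change the layout so that $X$ holds the empty string. Insert the block of Lemma~\ref{lem:mult}, with $\varepsilon=\tau$, for $\omega(X)/\tau$. Here $\omega:\mathbb R\to[0,3]$ is continuous, vanishes outside $(0,1)$, and equals $3$ on $[\frac1{16},\frac{15}{16}]$.
\item At the top player, who is odd and so reads $Y$, attach a path that adds $\tau\mu$ to $S_2$. Here $\mu\in[0,1]$ is $0$ if $Y$ is an integer, and is $1$ if $Y$ is at distance at least $\frac1{16}$ from the integers.
\end{enumerate}

For part 4, let $2^K$ bound the top player's interval. Consider the ramp program on $\mathbb R$ that sets $q\leftarrow|q|$ and then $q\leftarrow|q-2^j|$ for $j=K-1,\dots,0$, using $|t|=t+2(-t)^+$. This brings $q$ into $[0,1]$ and preserves its distance from the integers. The program then sets $q\leftarrow|q-\frac12|$ and outputs $\tau\mu$ with $\mu\in\step(\frac{15}{32}-q)$. Lemma~\ref{lem:ramp} implements it with three actions. Its output is at most $\tau$ whatever $K$ is, so we may apply Lemma~\ref{lem:spine} first and choose $K$ afterwards.

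\smallskip\noindent{\em Analysis.}
Let $m=\omega(X)\mu$, where $X$ is taken at the top of the arm. On its way down, $S$ leaves part 3 within $O(\tau)$ of $(m,0)$. It then passes through $k$ blocks whose coefficients are bounded independently of $\tau$. So $S$ stays bounded by an absolute constant, which we use as $R$ in Lemma~\ref{lem:mult}. The constants in $O(\tau)$ below are absolute as well.

Suppose first that neither coordinate of $p'$ is an integer. By Lemma~\ref{lem:stack}, all layouts are correct and the fractional parts remain $\xi$ and $\eta$. The blocks of part 2 therefore apply $M_k,\dots,M_1$ in turn, each up to an error $O(\tau)$. At the bottom, $S=mF(p)+O(\tau)$. At the top $X=\xi$, so $m=3$ whenever $\xi,\eta\in[\frac1{16},\frac{15}{16}]$.

Suppose instead that some coordinate of $p'$ is an integer. The layouts may now be wrong. But by Lemma~\ref{lem:stack}, $X$ or $Y$ is an integer at the top, so $m=0$. Thus $S$ leaves part 3 with size $O(\tau)$. The bounds on $A$ and $e$ in Lemma~\ref{lem:mult} hold for arbitrary register values, so $S=O(\tau)$ at the bottom too.

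Choose $\tau$ so that both errors are at most $\frac18$.
\end{proof}

\subsection{Equilibria are solutions}

\begin{theorem}\label{thm:three}
Finding a Nash equilibrium of a three-action polymatrix game on a caterpillar of maximum degree three is \PPAD-complete.
\end{theorem}

\begin{proof}
Use the arms of Lemma~\ref{lem:arm}, one with $s=0$ and one with $s=\frac14$. Just above the center, in one arm, insert an even and an odd player with $g_i=-1$. The two paths at the tops extend the spine, so the graph is a caterpillar of maximum degree three.

Take any equilibrium. We claim that one of the two squares at $\lfloor p\rfloor$ and $\lfloor p+(\frac14,\frac14)\rfloor$ is trichromatic, which completes the reduction. Suppose not. Let $m$ be the sum of the two multipliers in Lemma~\ref{lem:arm}. Then
\begin{equation}\label{eq:delta}
\Delta_1=m(\lambda_1-\lambda_3)-1+e_1,\qquad\Delta_2=m(\lambda_2-\lambda_3)-1+e_2,\qquad|e_1|,|e_2|\le\tfrac14.
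\end{equation}

If $m<3$, then one coordinate of $p$ is within $\frac1{16}$ of $\mathbb Z$ and one is within $\frac1{16}$ of $\mathbb Z+\frac34$. These must be different coordinates. So neither coordinate equals $p_{\min}$, and a single corner has all the weight. In other words,
\begin{equation}\label{eq:mask}
m\ge3\quad\text{if }p_1=p_{\min},\ \text{or }p_2=p_{\min},\ \text{or two colors have positive weight}.
\end{equation}
Also, by~(\ref{eq:delta}),
\begin{equation}\label{eq:sum}
\Delta_1+\Delta_2>0\quad\text{if }m\ge3\text{ and }\lambda_3=0.
\end{equation}

Recall that $p$ maximizes $\langle\Delta,\cdot\rangle$ over $[p_{\min},p_{\max}]^2$. If $p_1=p_{\min}$, then $\lambda_1=1$ and $m\ge3$, so $\Delta_1>0$, a contradiction. Hence $\Delta_1\ge0$, and~(\ref{eq:delta}) gives $\lambda_1>0$. At $p_1=p_{\max}$ all the weight is on column $N-1$, which has no color $1$. So $p_1<p_{\max}$ and $\Delta_1=0$.

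If $p_2=p_{\min}$, then $\lambda_3=0$ and $m\ge3$, so $\Delta_2>0$ by~(\ref{eq:sum}), a contradiction. Hence $\Delta_2\ge0$ and $\lambda_2>0$. Row $N-1$ has no color $2$, so $p_2<p_{\max}$ and $\Delta_2=0$.

Now $m\ge3$ by~(\ref{eq:mask}), and then $\lambda_3>0$ by~(\ref{eq:sum}). All three colors have positive weight, so the square at $\lfloor p\rfloor$ is trichromatic after all.
\end{proof}

\section{Hardness on Paths}
\label{sec:four}

\begin{theorem}\label{thm:four}
Finding a Nash equilibrium of a four-action polymatrix game on a path is \PPAD-complete.
\end{theorem}

\begin{proof}
Take the shear program of Lemma~\ref{lem:stack} that leaves $X$ holding exactly the color $C(i,j)$, as a two-bit number. Replace each $\step(t)$ by
\[
\rho(t)=8\left(t+\tfrac1{16}\right)^+-8\left(t-\tfrac1{16}\right)^+.
\]
The result is a ramp program $P$ on $\mathbb R^2$. It is undone exactly, on {\em every} input, by running the modified shears in reverse order with negated coefficients. Call an input {\em good} if both coordinates are at distance at least $\frac1{16}$ from the integers. On good inputs, $P$ agrees with the shear program.

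For $t=0,\dots,6$, perform the following steps. Add $(t/7,t/7)$ to the registers and run $P$. Add to $\Delta$ the {\em vote}
\[
c_1+(c_2-c_1)\sigma+(c_3-c_2)\sigma',\qquad\sigma\in\step(X-2),\quad\sigma'\in\step(X-3).
\]
Then undo $P$ and subtract $(t/7,t/7)$. Let the first player of the path choose $p\in[0,N-1]^2$, with incentive $\Delta$, and attach this program to her by Lemma~\ref{lem:ramp}. Every player has four actions.

Since $\sigma'\le\sigma$, each vote is a convex combination of $c_1,c_2,c_3$. For a good sample it is the vector of the sample's color. So $\Delta=(v_1-v_3,\,v_2-v_3)$, where $v_\kappa\ge0$ is the total weight on $c_\kappa$ and $v_1+v_2+v_3=7$. As $\frac17>\frac2{16}$, each coordinate spoils at most one sample. Hence a color that no good sample has satisfies $v_\kappa\le2$, and a color that every good sample has satisfies $v_\kappa\ge5$.

If $p_1=0$, then $v_1\ge5$ and $\Delta_1>0$, which is impossible. Suppose $p_2=0$. Then $v_3\le2$, so $\Delta_1+\Delta_2=7-3v_3>0$. Since $\Delta_2\le0$, we get $\Delta_1>0$ and $p_1=N-1$. But then $v_2\ge5$ and $\Delta_2>0$, a contradiction. Therefore $v_1,v_2\ge v_3$.

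If $v_1>v_3$, then $p_1=N-1$, so $v_1\le2$ and $v_2>v_3$. Symmetrically, $v_2>v_3$ implies $p_2=N-1$ and $v_1>v_3$. In either case $p=(N-1,N-1)$ and $v_3\ge5$, a contradiction. Thus $v_1=v_2=v_3=\frac73>2$, and all three colors occur among the good samples. The integer parts of the samples are corners of one unit square, which is therefore trichromatic.
\end{proof}

\section{Further Directions}

For polymatrix games, our results leave two cases open. The first is three actions on a path. Our three-action construction needs its leaves in order to compare a register with a threshold while all four registers stay intact. The second is two actions on an arbitrary tree. There a side branch can have several isolated equilibria for the same strategy of its parent, so the curves of Lemma~\ref{lem:stair} can double back and~(\ref{eq:up2}) no longer gives a canonical extension.

\appendix

\section{Proofs of Lemmas from Section~\ref{sec:two}}
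\label{app:two}

\begin{proof}[Proof of Lemma~\ref{lem:stair}]
The incentive of a leaf of $i$ is an affine function of $x_i$. If it is identically zero, fix that leaf's strategy at $0$. The zeros of the other incentives cut $[0,1]$ into intervals. Inside each interval all leaves have fixed best responses, and these remain best responses at its endpoints. The incentive of $i$ is then $z_i+\gamma$ for a constant $\gamma$. Put the horizontal segment of height $-\gamma$ over the closed interval into $\Gamma_i$.

At a point shared by two intervals, the leaves' best responses form a convex set, so every value between the two constants is attainable. Join the two horizontal segments by a vertical one. On all these pieces, player $i$ is indifferent. Finally, $x_i=0$ is a best response below the first segment and $x_i=1$ is a best response above the last. This gives the two rays.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bracket}]
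Let $[P,Q]$ be a bracket of level $k\le n$, with last entries $P_k\le Q_k$. The interval $I=[P_k,Q_k]\cap[0,1]$ is nonempty, since otherwise $P$ and $Q$ would have the same nonzero sign.

If $P_k=Q_k$, the extension~(\ref{eq:up2}) is affine on the segment and preserves signs. Its image is a bracket of level $k+1$.

Now let $P_k<Q_k$. For $x\in I$ and $z\in\mathbb R$, let $E(x,z)$ be the point of $[P,Q]$ with $x_k=x$, followed by $x_{k+1}=(z-a_kx_{k-1})/b_k$. The map $E$ is affine, and $E(x,z)$ is a $(k+1)$-prefix whenever $(x,z)\in\Gamma_k$. Fix an integer $W>|a_k|+|b_k|+\max|\zeta_k|$ of polynomial length, and define two points of $\Gamma_k$:
\[
\pi_P=\begin{cases}(P_k,\zeta_k(P_k))&\text{if }P_k\ge0,\\(0,-W)&\text{if }P_k<0,\end{cases}\qquad
\pi_Q=\begin{cases}(Q_k,\zeta_k(Q_k))&\text{if }Q_k\le1,\\(1,W)&\text{if }Q_k>1.\end{cases}
\]
We claim that $E(\pi_P)$ has the sign of $P$. If $P_k\ge0$, this is the definition. If $P_k<0$, the new entry has absolute value greater than $1$ and sign $-\sgn b_k$. So $E(\pi_P)$ has sign $-\sgn(b_k)\,s_{k+1}=-s_k$, where $s_{n+1}=1$. Likewise $E(\pi_Q)$ has the sign of $Q$.

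The part of $\Gamma_k$ between $\pi_P$ and $\pi_Q$ lies over $I$. Compute the sign of $E$ at its ends and corners. Some two consecutive signs have product at most $0$, and the image of the piece between them is a bracket of level $k+1$.

It remains to bound the lengths of the numbers. Call an equation {\em basic} if it reads $x_i=c$ or $a_ix_{i-1}+b_ix_{i+1}=c$, where $c$ is $-1$, $0$, $1$, $2$, one of the numbers $\pm W$, or a coordinate of a corner of some $\Gamma_i$. By induction, each bracket lies on a line cut out by basic equations, and each of its endpoints is determined by one more. Indeed, each step introduces one variable and one basic equation, that of a piece of $\Gamma_k$. Each new endpoint is determined either by a second coordinate of a point of that piece, of the kind just listed, or by the equation that determined $P$ or $Q$. The final point of a block is also determined by basic equations, and the systems of successive blocks combine into one. By Cramer's rule, all these points have polynomial length. A sign is computed by at most $n$ applications of~(\ref{eq:up2}), so this too takes polynomial time.
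\end{proof}

\section{Proofs of Lemmas from Section~\ref{sec:reduction}}
\label{app:tools}

We use the following fact to show that players never reach the artificial boundaries of their polytopes.

\begin{lemma}\label{lem:exchange}
Suppose that the vector of all incentives in a game is $D(z)=Tz+h$ with $T$ skew-symmetric. If $z$ and $z^*$ are equilibria, then each $z_i^*$ is a best response to $z$. In particular, $D_i(z)=0$ if $z_i^*$ is an interior point.
\end{lemma}
\begin{proof}
Skew-symmetry gives $\langle D(z),z-z^*\rangle=\langle D(z^*),z-z^*\rangle$, which is at most $0$ because $z^*$ is an equilibrium. Each term $\langle D_i(z),z_i-z_i^*\rangle$ is at least $0$ because $z$ is an equilibrium. So every term is zero.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ramp}]
Let $d=r+1$, and write $\bar z$ for the first $r$ coordinates of $z\in\mathbb R^d$. For $R\ge1$ define the simplex
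\[
\Sigma_R=\Big\{z:\ z_j\ge-2R\ \ (j<d),\quad z_d\ge0,\quad\textstyle\sum_jz_j\le2dR\Big\}.
\]
It has $r+2$ vertices. A point with $\|z\|_\infty\le R$ and $z_d\ge0$ lies in $\Sigma_R$ and on no facet other than $z_d=0$.

Consider two players $x\in\Sigma_R$ and $y\in\Sigma_{R'}$, with incentives $y-w$ and $u-x$ respectively. Here $u,w$ are fixed, $\|u\|_\infty\le R$, $\|w\|_\infty\le R'$ and $w_d=1$. We claim that every equilibrium satisfies
\begin{equation}\label{eq:pair}
\bar x=\bar u,\qquad x_d=u_d^+,\qquad\bar y=\bar w,\qquad y_d\in\step(u_d).
\end{equation}
One equilibrium is $x^*=(\bar u,u_d^+)$ and $y^*=(\bar w,\sigma)$, where $\sigma=1$ if $u_d>0$ and $\sigma=0$ otherwise. By Lemma~\ref{lem:exchange}, $x^*$ and $y^*$ are best responses to any equilibrium $(x,y)$. This forces $\bar y=\bar w$, $\bar x=\bar u$ and $y_d\le1$. If $u_d>0$, both points are interior, and so $x=u$ and $y=w$. Let $u_d\le0$. Whenever $x_d>u_d$, the incentive of $y$ forces $y_d=0$, and then the incentive of $x$ forces $x_d=0$. Hence $x_d=0$, and $y_d=0$ if $u_d<0$. This proves~(\ref{eq:pair}).

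Let the instructions be $(\ell_i,a_i,b_i)$ for $i=1,\dots,t$. Attach the path $y_1,x_1,\dots,y_t,x_t$. Let $Q_0$ be the input and $E_{t+1}=0$, and put
\[
Q_i=\bar x_i+a_ix_{i,d},\qquad E_i=\bar y_i+b_iy_{i,d}.
\]
Give the pair $(x_i,y_i)$ the incentives above, with $u=(Q_{i-1},\ell_i(Q_{i-1}))$ and $w=(E_{i+1},1)$. Each incentive involves only neighbors on the path.

Choose the radii $R_i$ in increasing order of $i$, so that $R_i$ bounds $u$ for all strategies of the preceding player. Choose the $R_i'$ in decreasing order of $i$, so that $R_i'$ bounds $w$ for all strategies of $y_{i+1}$. Each step adds polynomially many bits. In every equilibrium,~(\ref{eq:pair}) now gives
\[
Q_i=Q_{i-1}+a_i\,\ell_i(Q_{i-1})^+,\qquad E_i=E_{i+1}+b_i\sigma_i,\quad\sigma_i\in\step(\ell_i(Q_{i-1})).
\]
So $E_1$ is the output of a run.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:spine}]
Let $G$ exceed the sum of the bounds on $|g_i|$ in the arms. Each central player $i$ receives a leaf $t_i\in[0,G]$. For $i=0,1$ the leaf has incentive $p_{\min}-q_i$, and $g_i=t_i$. For $i=-1,2$ it has incentive $q_i-p_{\max}$, and $g_i=-t_i$. Let $V$ be the sum of $|p_{\min}|$, $|p_{\max}|$, $5G$ and the bounds on $|f_i|$. Give each spine player a triangle containing $[-V,V]^2$ in its interior, or at $\pm n$ an interval containing $[-V,V]$ in its interior.

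Take an equilibrium, and freeze the values $f_i,g_i$ in the arms. The spine and the four central leaves are then in equilibrium in a game whose linear part is skew-symmetric. Indeed, by~(\ref{eq:spine}), the coefficient of $d_{i\pm1}$ in the incentive on $q_i$ is $\mp(-1)^i$, and that of $q_i$ in the incentive on $d_{i\pm1}$ is $\pm(-1)^i$. The coefficients between each central leaf and its player are opposite as well.

We construct a second equilibrium of the frozen game. For $a=1,2$, let $p_a=p_{\max}$ if $\Delta_a\ge0$, and $p_a=p_{\min}$ otherwise. Of the two leaves for that coordinate, let the one belonging to the chosen endpoint play $|\Delta_a|$, and let the other play $0$. Define the $q_i$ from $p$ by the upward equations. The $g_i$ now sum to zero over all even players, and also over all odd players. Hence the equations $(-1)^i(d_{i-1}-d_{i+1})+g_i=0$, solved from the left end, also hold at the right end. All spine incentives vanish and the four leaves best respond. All spine coordinates lie in $[-V,V]$.

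By Lemma~\ref{lem:exchange}, all spine incentives vanish in the original equilibrium too. The incentives on the $d_i$ give part 1. Summing the incentives on the $q_j$ from the top of an arm gives part 2.

For part 3, note that $q_2=q_0=p_1$. Summing the incentives on all even $q_j$ gives $\Delta_1=t_2-t_0$. If $p_1>p_{\max}$, then $t_2=G$ and $t_0=0$, contradicting $|\Delta_1|<G$. Similarly $p_1\ge p_{\min}$. If $\Delta_1>0$, then $t_2>0$ and so $p_1=p_{\max}$. If $\Delta_1<0$, then $t_0>0$ and so $p_1=p_{\min}$. The odd players give the same conclusions for $p_2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stack}]
View the strings held by $X$ and $Y$ as stacks, with the most significant bit on top. Suppose that their lengths are $a$ and $b$, and that neither register is an integer. Let $\pi:\{0,1\}^k\to\{0,1\}^{k'}$ be injective, with $k\le a$ and $k,k'\le3$. We show how to pop the top $k$ bits $u$ from $X$ and push $\pi(u)$ onto $Y$.

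Identifying strings with numbers, $u=\lfloor X/2^{a-k}\rfloor$. Thus $2^b\pi(u)$ is a step function of $X$ with integer values and at most seven integer breakpoints, and a constant number of instructions add it to $Y$. Now $\lfloor Y/2^b\rfloor=\pi(u)$. Since $\pi$ is injective, $2^{a-k}u$ is a step function of $Y$ of the same kind, and we subtract it from $X$. No register meets a threshold, and both change by integers, so the fractional parts are preserved. The same transfer works from $Y$ to $X$.

Place the two stacks top to top, forming a tape with a head between them. Transfers with $k=k'=1$ move the head. With $k=k'=2$ they swap adjacent bits, and with $k=2$ and $k'=3$ they insert the value of a gate next to its two inputs. Polynomially many transfers therefore evaluate the circuit and reach any layout. The stack lengths at each time do not depend on the input.

For the last statement, consider one instruction. If $\sigma\in\{0,1\}$, or if the instruction adds a constant, both registers change by integers. Otherwise the register being read equals the integer $\theta$, and the instruction does not change it.
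\end{proof}

\section{Proof of the Multiplication Lemma}
\label{app:mult}

\begin{proof}[Proof of Lemma~\ref{lem:mult}]
Choose a step function $\tilde\alpha(X)=\sum_\theta\gamma_\theta\,[X>\theta]$, with finitely many distinct rational breakpoints $\theta$ and rational $\gamma_\theta$, that is within $\varepsilon$ of $\alpha$ away from its breakpoints. Choose a rational $h>0$ with $h\sum_\theta|\gamma_\theta|\le\varepsilon$, and put $t_k=(k-\frac12)h$ for $k=1,\dots,\lceil R/h\rceil+1$.

For each $\theta$, each $k$ and each sign $s\in\{-1,1\}$, use one even spine player with a leaf whose three actions pay
\[
0,\qquad\theta-X,\qquad t_k-sS_2.
\]
Let $\pi_{\theta ks}$ be the probability of the first action. It is $1$ if $X>\theta$ and $sS_2>t_k$, and it is $0$ if $X<\theta$ or $sS_2<t_k$. Let this player add $s\,h\,\gamma_\theta\,\pi_{\theta ks}$ to $S_1$. The odd players in between are idle, so $X$, $Y$ and $S_2$ are constant along the block.

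Put $Z_\theta=\sum_{k,s}s\,h\,\pi_{\theta ks}$. If $X<\theta$, then $Z_\theta=0$. If $X>\theta$, then $|Z_\theta-S_2|\le h/2$. If $X=\theta$, then $Z_\theta$ is zero or has the sign of $S_2$, and $|Z_\theta|\le|S_2|+h/2$. In all cases $Z_\theta$ is within $h/2$ of $\sigma_\theta S_2$ for some $\sigma_\theta\in\step(X-\theta)$.

The block therefore adds $AS_2+e$, where $A=\sum_\theta\gamma_\theta\sigma_\theta$ and $|e|\le\varepsilon$. At most one breakpoint equals $X$, so $A$ lies between the two one-sided limits of $\tilde\alpha$ at $X$. Both bounds on $A$ follow. The version for $Y$ uses odd players in the same way.
\end{proof}

\end{document}
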